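# A Short Proof of Liggett's Theorem on Conditional Association

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liggett proved in 2005 that a spin system with constant death rates and increasing submodular birth rates preserves downward conditional association, and that these hypotheses are essentially necessary. We give a short proof. One identity for the resampling of a single spin replaces the case analysis on which the original argument rests, and the necessary conditions are read off from $2\times2$ determinants. The same tools give his results on the downward FKG property and the FKG lattice condition.

## 1. Introduction

Positive correlations are among the few things that one can establish for a particle system whose distribution cannot be written down, and applications often require them to survive conditioning. Let $S$ be a finite set and $X=\{0,1\}^S$. Monotonicity is always meant in the weak sense. A probability measure $\mu$ on $X$ is *associated* if
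$$\int fg\,d\mu\ge\int f\,d\mu\int g\,d\mu\tag{1.1}$$
whenever $f$ and $g$ are increasing. A nonnegative function or measure $h$ satisfies the *FKG lattice condition* if
$$h(\eta\vee\zeta)h(\eta\wedge\zeta)\ge h(\eta)h(\zeta),\qquad \eta,\zeta\in X.\tag{1.2}$$

A *spin system* is a continuous time Markov chain on $X$ in which the spin at $x$ changes from 0 to 1 at rate $\beta(x,\eta)$, and from 1 to 0 at rate $\delta(x,\eta)$. Both rates are functions of the spins off $x$. We write $\mathcal L$ for the generator and $S(t)=e^{t\mathcal L}$ for the semigroup. The system is *attractive* if each $\beta(x,\cdot)$ is increasing and each $\delta(x,\cdot)$ is decreasing. The two classical sources of association are due to Fortuin, Kasteleyn and Ginibre (1971) and to Harris (1977).

**Theorem 1.3** (FKG). *Every probability measure satisfying (1.2) is associated.*

**Theorem 1.4** (Harris). *The semigroup of an attractive spin system preserves association.*

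Call $\mu$ *downward FKG* if $\mu\{\cdot\mid\eta\equiv0\text{ on }A\}$ is associated for each $A\subset S$ for which it is defined. Van den Berg, Häggström and Kahn (2006) proved this property for the contact process, and Liggett and Steif (2006) used it to obtain domination of product measures.

Liggett (2005) introduced a strengthening. Let $\mathcal H$ be the class of strictly positive decreasing functions that satisfy (1.2), and for $h>0$ put $\mu_h=h\mu/\int h\,d\mu$. Then $\mu$ is *downward conditionally associated* (DCA) if $\mu_h$ is associated for all $h\in\mathcal H$. As he observed,
$$\text{FKG lattice}\ \Rightarrow\ \text{DCA}\ \Rightarrow\ \text{downward FKG}\ \Rightarrow\ \text{associated}.\tag{1.5}$$
The first implication holds by Theorem 1.3, since (1.2) is stable under products. For the second, take $h(\eta)=\prod_{x\in A}\epsilon^{\eta(x)}$ and let $\epsilon\downarrow0$. All four properties are preserved under limits.

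The birth rate at $x$ is *submodular* if
$$\beta(x,\eta\vee\zeta)+\beta(x,\eta\wedge\zeta)\le\beta(x,\eta)+\beta(x,\zeta),\qquad\eta,\zeta\in X.\tag{1.6}$$
Our subject is the following result, which is Theorem 1.13 of Liggett (2005).

**Theorem 1.7** (Liggett).

*(a) If for every $x$ the rate $\delta(x,\cdot)$ is a constant $\delta(x)$, and $\beta(x,\cdot)$ is increasing and submodular, then $S(t)$ preserves the DCA property.*

*(b) If $S(t)$ preserves the DCA property, then each $\delta(x,\cdot)$ is constant on $\{\eta:\eta\not\equiv0\text{ on }S\setminus\{x\}\}$.*

*(c) If $S(t)$ preserves the DCA property and all rates other than $\beta(u,\cdot)$ vanish, then $\beta(u,\cdot)$ is increasing and submodular.*

Liggett writes the set in (b) as $\{\eta\not\equiv0\}$. The spin at $x$ is to be ignored there, as it is in his proof.

The only earlier proof we know is the original one, and we keep its outline for part (a): update one site at a time, and pull the weight $h$ back through the update. Liggett needs three facts about the update. They are a pointwise correlation inequality (his Fact I), the invariance of $\mathcal H$ (Fact II), and the monotonicity of weighted averages (Fact III). He verifies them separately. The hardest is Fact II, an inequality in eight values of $h$ and four transition probabilities. It is settled by examining the boundary of the parameter region, with an application of Theorem 1.3 and two concavity arguments.

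The new point here is that Fact II follows from Fact III, through the identity (2.5) below. Facts I and III take only a few lines, because the Doob transform of a one-site update is again a one-site update. Part (a) is proved in Section 2, without Theorems 1.3 and 1.4. Parts (b) and (c) are proved in Section 3. There we use degenerate versions of Liggett's test measures, which make it unnecessary to expand his derivatives.

The remaining preservation theorems of Liggett (2005), numbered 1.5, 1.8 and 1.6 there, come at little extra cost. Birth rates are *additive* if
$$\beta(x,\eta)=\sum_{B\subset S}c(x,B)1_{\{\eta\not\equiv0\text{ on }B\}},\qquad c(x,B)\ge0.\tag{1.8}$$

**Theorem 1.9** (Liggett).

*(a) A spin system that preserves association is attractive.*

*(b) A spin system with constant death rates and additive birth rates preserves the downward FKG property. Parts (b) and (c) of Theorem 1.7 remain true with downward FKG in place of DCA.*

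*(c) If no rate depends on $\eta$, then $S(t)$ preserves the FKG lattice condition. The converse holds if $|S|\ge4$.*

The parts of this theorem not covered by Section 3 are proved in Section 4, which is not needed for Theorem 1.7.

## 2. Preservation of the DCA property

Fix $u\in S$, and let $\eta^0$ and $\eta^1$ denote $\eta$ with the spin at $u$ set to 0 and to 1. Given $b:X\to(0,1]$, define a Markov kernel by
$$Kf(\eta)=b(\eta)f(\eta^0)+(1-b(\eta))f(\eta^1).\tag{2.1}$$
We allow $b$ to depend on $\eta(u)$, so that $K$ covers births and deaths at once. For $h>0$ and $\sigma\in X$, put
$$K_hf=\frac{K(hf)}{Kh},\qquad R_\sigma h(\eta)=\frac{h(\eta\vee\sigma)}{h(\eta)}.$$
The kernel $K_h$ is the Doob transform of $K$. We will use two elementary observations.

**(A)** *If $F\ge G$ are increasing and $\theta:X\to[0,1]$ is increasing, then $\theta F+(1-\theta)G$ is increasing.*

To see this, raise $F$ and $G$ first, and then raise $\theta$.

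**(B)** *A positive function $h$ is in $\mathcal H$ if and only if $R_\sigma h$ is increasing for every $\sigma$.*

This is the familiar description of submodularity by diminishing returns, applied to $-\log h$; see Nemhauser, Wolsey and Fisher (1978). If $h\in\mathcal H$ and $\eta\le\zeta$, then
$$h(\eta\vee\sigma)h(\zeta)\le h(\zeta\vee\sigma)\,h\big((\eta\vee\sigma)\wedge\zeta\big)\le h(\zeta\vee\sigma)h(\eta).$$
Conversely, $R_\eta h(\eta\wedge\zeta)\le R_\eta h(\zeta)$ is (1.2), and $R_\sigma h(\eta)\le R_\sigma h(\eta\vee\sigma)=1$ says that $h$ is decreasing.

**Lemma 2.2.** *Suppose that $b$ is decreasing and that $h>0$ satisfies (1.2).*

*(a) $K_h$ maps increasing functions to increasing functions.*

*(b) If $\mu_{Kh}$ is associated, then so is $(\mu K)_h$.*

*Proof.* We have
$$K_hf(\eta)=p(\eta)f(\eta^1)+(1-p(\eta))f(\eta^0),\quad\text{where}\quad\frac{p(\eta)}{1-p(\eta)}=\frac{1-b(\eta)}{b(\eta)}\cdot\frac{h(\eta^1)}{h(\eta^0)}.\tag{2.3}$$
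Both factors on the right are nonnegative and increasing, the second by (1.2). Thus $p$ is increasing, and (a) follows from (A).

If $f$ and $g$ are increasing, then (2.3) gives
$$K_h(fg)-K_hf\,K_hg=p(1-p)\,[f(\eta^1)-f(\eta^0)]\,[g(\eta^1)-g(\eta^0)]\ge0.$$
Hence, by (a) and the association of $\nu=\mu_{Kh}$,
$$\int K_h(fg)\,d\nu\ge\int K_hf\,K_hg\,d\nu\ge\int K_hf\,d\nu\int K_hg\,d\nu.$$
So $\nu K_h$ is associated. Finally $\nu K_h=(\mu K)_h$, since each of them assigns to $f$ the integral $\int K(hf)\,d\mu\big/\int Kh\,d\mu$. ∎

The next lemma is the main step.

**Lemma 2.4.** *If $b,h\in\mathcal H$, then $Kh\in\mathcal H$.*

*Proof.* Fix $\sigma$, and put $\theta=R_\sigma b$. Since $b(\eta\vee\sigma)=\theta(\eta)b(\eta)$ and $(\eta\vee\sigma)^1=\eta^1\vee\sigma^0=\eta^0\vee\sigma^1=\eta^1\vee\sigma^1$,
$$Kh(\eta\vee\sigma)=\theta(\eta)\,K[h(\cdot\vee\sigma^0)](\eta)+(1-\theta(\eta))\,K[h(\cdot\vee\sigma^1)](\eta).$$
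Indeed, each side gives weight $\theta(\eta)b(\eta)$ to $h((\eta\vee\sigma)^0)$ and the remaining weight to $h((\eta\vee\sigma)^1)$. Dividing by $Kh(\eta)$ yields
$$R_\sigma(Kh)=\theta\,K_h(R_{\sigma^0}h)+(1-\theta)\,K_h(R_{\sigma^1}h).\tag{2.5}$$

The functions $K_h(R_{\sigma^0}h)$ and $K_h(R_{\sigma^1}h)$ are increasing, by (B) and Lemma 2.2(a). The first dominates the second, because $h$ is decreasing. Since $b\in\mathcal H$, the function $\theta$ is increasing and has values in $[0,1]$. By (A), $R_\sigma(Kh)$ is increasing, and so $Kh\in\mathcal H$ by (B). ∎

*Proof of Theorem 1.7(a).* By the two lemmas, $K$ preserves the DCA property whenever $b\in\mathcal H$. For small $\epsilon>0$, let $K_{u,\epsilon}$ be the kernel (2.1) with
$$b(\eta)=e^{-\epsilon\beta(u,\eta)}\big(\epsilon\delta(u)+\epsilon^2\big)^{\eta(u)}.\tag{2.6}$$
Then $-\log b$ is nonnegative, increasing and submodular, so $b\le1$ and $b\in\mathcal H$.

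This kernel changes a 0 at $u$ with probability $\epsilon\beta(u,\eta)+O(\epsilon^2)$, and a 1 with probability $\epsilon\delta(u)+O(\epsilon^2)$. Therefore $\prod_uK_{u,\epsilon}=I+\epsilon\mathcal L+O(\epsilon^2)$, with the factors in any fixed order, and
$$S(t)=\lim_{n\to\infty}\Big(\prod_{u\in S}K_{u,t/n}\Big)^n.\tag{2.7}$$
Since a limit of DCA measures is DCA, the proof is complete. ∎

**Remark.** Lemma 2.4 has additive counterparts, in which expectations of increasing submodular functions are shown to be submodular in the initial state. See Harris (1974) and Mossel and Roch (2010), where the proofs are by coupling. The covariance argument in Lemma 2.2(b) is standard; compare Esary, Proschan and Walkup (1967) and van den Berg, Häggström and Kahn (2006).

## 3. The converse statements

For a probability measure $\nu$ and distinct sites $x,y$, let $m$ be the $2\times2$ matrix with entries $m_{ij}=\nu\{\eta(x)=i,\eta(y)=j\}$. Its determinant is the covariance of $\eta(x)$ and $\eta(y)$. So if $\nu$ is associated,
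$$\det m=m_{00}m_{11}-m_{01}m_{10}\ge0.\tag{3.1}$$
If $\nu$ is downward FKG and $z$ is a third site, then (3.1) also holds for the matrix $m^z$ with entries $\nu\{\eta(x)=i,\eta(y)=j,\eta(z)=0\}$.

We apply this to $\nu=\mu S(t)$ for three choices of $\mu$. Write $\gamma_x$, $\gamma_{x,y}$ for the configuration $\gamma$ with the indicated spins flipped.

**Proposition 3.2.** *If $\mu S(t)$ is associated for all $t$ and all product measures $\mu$, then the spin system is attractive.*

*Proof.* Let $\gamma(x)=0$, and take $\mu$ uniform on $\{\gamma,\gamma_x\}$. If $\gamma(y)=0$, then as $t\downarrow0$,
$$2m=\begin{pmatrix}1+O(t)&t\beta(y,\gamma)+O(t^2)\\1+O(t)&t\beta(y,\gamma_x)+O(t^2)\end{pmatrix},$$
and (3.1) gives $\beta(y,\gamma_x)\ge\beta(y,\gamma)$. If $\gamma(y)=1$, the same matrix appears with $\delta$ in place of $\beta$ and with its columns exchanged. This gives $\delta(y,\gamma_x)\le\delta(y,\gamma)$. ∎

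**Proposition 3.3.** *Suppose that $\mu S(t)$ is downward FKG for all $t$ and all $\mu$ satisfying (1.2).*

*(a) Each $\delta(z,\cdot)$ is constant on $\{\eta\not\equiv0\text{ on }S\setminus\{z\}\}$.*

*(b) If all rates other than $\beta(z,\cdot)$ vanish, then $\beta(z,\cdot)$ is increasing and submodular.*

*Proof.* The system is attractive by Proposition 3.2. Let $x,y,z$ be distinct, and let $\gamma$ vanish at all three. In both initial measures below, the other spins agree with $\gamma$.

(a) Given $0<t<1$, let $\eta(x)$ be a fair coin. Independently, let $(\eta(y),\eta(z))$ be $(0,0)$ with probability $t$ and $(1,1)$ otherwise. This measure satisfies (1.2). Run the system for the same time $t$. Up to probability $O(t^2)$, there are only two ways to end with a 0 at $z$: start from $(0,0)$ and make no flip, or start from $(1,1)$ and flip only $z$. Hence
$$2m^z=t\begin{pmatrix}1&\delta(z,\gamma_y)\\1&\delta(z,\gamma_{x,y})\end{pmatrix}+O(t^2).$$
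So $\delta(z,\gamma_{x,y})\ge\delta(z,\gamma_y)$, and attractiveness forces equality. Thus, once a configuration has a 1 off $z$, its zeros can be changed to ones, one at a time, without changing $\delta(z,\cdot)$.

(b) Take $\mu$ uniform on $\{\gamma,\gamma_x,\gamma_y,\gamma_{x,y}\}$. Then
$$4m^z=\begin{pmatrix}e^{-t\beta(z,\gamma)}&e^{-t\beta(z,\gamma_y)}\\e^{-t\beta(z,\gamma_x)}&e^{-t\beta(z,\gamma_{x,y})}\end{pmatrix}.$$
Now (3.1) is (1.6) for the pair $\gamma_x,\gamma_y$. These two-site inequalities imply (1.6) in general, by telescoping. ∎

*Proof of Theorem 1.7(b) and (c).* By (1.5), preservation of the DCA property implies the hypothesis of Proposition 3.3. ∎

**Remark.** Each initial measure above lives on a copy of $\{0,1\}$ or $\{0,1\}^2$, where Theorem 1.3 is immediate from (3.1). Each is also a limit of strictly positive measures satisfying (1.2). It is therefore enough to assume preservation for strictly positive $\mu$.

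## 4. Preservation of the other two properties

Theorem 1.9(a) is contained in Proposition 3.2, and the second sentence of Theorem 1.9(b) follows from Proposition 3.3. By (2.7), the two sufficiency statements need only be proved for the kernel $K$ given by (2.1) and (2.6).

*Proof of Theorem 1.9(b).* Here we follow Liggett's idea of mixing two ordered measures. Let $\mu$ be downward FKG, and let
$$w=a+(1-a)1_{\{\eta\equiv0\text{ on }B\}},\qquad 0<a\le1.$$
Conditioned on $\{\eta\equiv0\text{ on }A\}$, the measure $\mu_w$ is a mixture $\lambda\nu+(1-\lambda)\nu'$. Here $\nu$ and $\nu'$ are $\mu$ conditioned to vanish on $A$ and on $A\cup B$, with $\lambda=1$ if $\nu'$ is undefined. Both are associated. Moreover $\nu'\le\nu$ stochastically, because $\nu'$ is $\nu$ conditioned on a decreasing event. The covariance of increasing functions $f,g$ under the mixture is
$$\lambda\operatorname{cov}_\nu(f,g)+(1-\lambda)\operatorname{cov}_{\nu'}(f,g)+\lambda(1-\lambda)\int f\,d(\nu-\nu')\int g\,d(\nu-\nu')\ge0.$$
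So $\mu_w$ is downward FKG. Under (1.8), the function $b$ in (2.6) is a product of such factors $w$, and hence $\mu_b$ is downward FKG.

Now condition $\mu K$ on $\{\eta\equiv0\text{ on }A\}$. If $u\notin A$, the result is $\nu K$, which is associated by Lemma 2.2 with $h\equiv1$. If $u\in A$, it is the image of $\mu_b\{\cdot\mid\eta\equiv0\text{ on }A\setminus\{u\}\}$ under the increasing map $\eta\mapsto\eta^0$, and so is again associated. ∎

*Proof of Theorem 1.9(c).* Suppose that the rates are constant, so that $b$ depends only on $\eta(u)$. We first show that if $h>0$ satisfies (1.2), then so does $Kh$. Given $\eta,\zeta$, assume by symmetry that $\eta(u)\le\zeta(u)$, and put $\sigma=\eta-\eta\wedge\zeta$. Then $\sigma(u)=0$, so the identity (2.5), whose derivation used no monotonicity, becomes $R_\sigma(Kh)=K_h(R_\sigma h)$.

By (1.2), $R_\sigma h$ is increasing on the face $\{\xi:\xi\wedge\sigma=0\}$. This face is closed under flips at $u$, so by (2.3) and (A), $R_\sigma(Kh)$ is increasing there too. Comparing its values at $\eta\wedge\zeta$ and $\zeta$ gives (1.2) for $Kh$.

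If $\mu$ satisfies (1.2), then Theorem 1.3 and Lemma 2.2 now show that $(\mu K)_h$ is associated for every positive $h$ satisfying (1.2). This forces (1.2) for $\mu K$, by an observation that Liggett attributes to L. Chayes. Indeed, for incomparable $\eta,\zeta$, the set $Q=\{\eta\wedge\zeta,\eta,\zeta,\eta\vee\zeta\}$ is defined by equations of the forms $\xi(x)=0$, $\xi(x)=1$ and $\xi(x)=\xi(y)$. If $N(\xi)$ counts the violated equations, then $h=e^{-nN}$ satisfies (1.2). Letting $n\to\infty$ shows that $\mu K\{\cdot\mid Q\}$ is associated whenever it is defined. Then (3.1) gives (1.2) for the pair $\eta,\zeta$.

For the converse, Propositions 3.2 and 3.3 and the symmetry between 0 and 1 give
$$\delta(x,\eta)=\delta(x)+a(x)1_{\{\eta\equiv0\text{ off }x\}},\qquad\beta(x,\eta)=\beta(x)+a'(x)1_{\{\eta\equiv1\text{ off }x\}},$$
with $a,a'\ge0$. The uniform measure $\mu$ on $X$ satisfies (1.2) with equality, so
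$$\frac d{dt}\log\mu S(t)(\eta)\Big|_{t=0}=\sum_x(2\eta(x)-1)\big(\beta(x,\eta)-\delta(x,\eta)\big)$$
is supermodular in $\eta$. The constants $\beta(x),\delta(x)$ contribute an affine function. Hence the remainder $\psi$, which comes from $a$ and $a'$, is supermodular as well.

Identify configurations with subsets of $S$. Since $|S|\ge4$, for distinct $x,y,z$ we have
$$\psi(\{z\})=-a(z),\qquad\psi(\{x,z\})=\psi(\{y,z\})=0,\qquad\psi(\{x,y,z\})\le0.$$
Supermodularity gives $a(z)=0$. By symmetry, $a'(z)=0$. ∎
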